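# Semaphores of capacity two realize every finite homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziemiański proved that every connected finite simplicial complex is, up to homotopy, a component of the execution space of a PV-program. His construction uses one process per vertex and semaphores of unbounded capacity. We show that capacity two and $4d+7$ processes suffice for all complexes of dimension $d$. The capacity is optimal, and the number of processes is optimal up to a constant factor. This answers the four questions at the end of his paper. We also determine exactly which homotopy types occur as the whole execution space of a valid program.

## 1. Introduction

### Definitions

We follow [Z1]. A *PV-program* $Q$ has finitely many resources $r$, each with an integer capacity $\operatorname{cap}(r)\ge1$, and $n$ processes. A process is a finite sequence of operations, each of which releases and acquires resources.

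Place the operations of process $j$ at the positions $1,\dots,\ell_j-1$. Let $a_{r,j}(x)$ be its number of acquisitions of $r$ at positions $<x$, minus its number of releases of $r$ at positions $\le x$. The state space is
$$K(Q)=\Big\{x\in[0,\ell]\subset\mathbb R^n:\ \sum_j a_{r,j}(x_j)\le \operatorname{cap}(r)\text{ for all }r\Big\}.$$

For $K\subset[0,\ell]$, let $\vec P(K)$ be the space of coordinatewise non-decreasing paths in $K$ from $0$ to $\ell$. The *execution space* is $E(Q)=\vec P(K(Q))$.

The program is *valid* if all $a_{r,j}$ are non-negative and vanish at $\ell_j$. It is *elementary valid* if, in addition, all $a_{r,j}\le1$ and each operation is a single acquisition or release.

### Previous results

For a simplicial complex $L$ with $v$ vertices, Ziemiański [Z1, §5] constructed an elementary valid program with $v$ processes and resources of capacity $v-1$ such that
$$E(Q)\simeq |L|\sqcup S^{v-2}.$$
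Raussen [R1, R2] showed that execution spaces have finite homotopy type. He also showed that their components are contractible if the program is valid and all capacities are 1 [R2, Prop. 5.2].

Ziemiański calls $X$ a *$PV(k)$-space* if it is homotopy equivalent to a component of $E(Q)$ for a valid $Q$ with capacities at most $k$. He posed four questions about these spaces [Z1, §7].

Later work gives combinatorial models [Z2, Z3], homology computations for special programs [MR], and connectivity bounds [R3]. To my knowledge, the theorem of [Z1] has remained the best realization result, and the four questions have remained open.

### New results

**Theorem A.** Let $L$ be a finite simplicial complex of dimension $d\ge0$.

1. There is an elementary valid program $Q$ with $4d+7$ processes and all capacities at most 2 such that $E(Q)\simeq |L|\sqcup F$, where $F$ is a finite discrete set.
2. For every $k\ge2$ there is an elementary valid program with $\max(4d+7,k+1)$ processes and all capacities exactly $k$, such that a union of components of its execution space is homotopy equivalent to $|L|$.

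**Theorem B.** Let $Q$ be any PV-program with $n$ processes, and let $p>n$ be prime. Then $x^p=0$ for every $x\in H^q(E(Q);\mathbb F_p)$ with $q>0$.

Thus a program with $\mathbb{CP}^p$ as a component has at least $p$ processes. For $d\ge4$, Bertrand's postulate gives a prime in $(d/4,d/2]$. Realizing all complexes of dimension at most $d$ therefore needs more than $d/4$ processes, whatever capacities are allowed.

Say that $X$ *dominates a sphere* if, for some $m\ge0$, there are maps $S^m\to X\to S^m$ whose composite is homotopic to the identity.

**Theorem C.** For a nonempty space $X$ the following are equivalent.

1. $X\simeq E(Q)$ for a valid program $Q$.
2. $X\simeq E(Q)$ for an elementary valid program $Q$.
3. $X$ has the homotopy type of a finite complex, and $X$ is contractible or dominates a sphere.

In particular, every disconnected finite complex is an execution space, as is every $|L|\vee S^m$. So the extra sphere in Ziemiański's theorem can be replaced by one point. It cannot always be removed, since $\mathbb{RP}^2$ dominates no sphere.

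**Corollary.** For every $k\ge2$, the $PV(k)$-spaces are exactly the connected finite homotopy types. The questions of [Z1, §7] have the following answers.

1. A $PV(k)$-space that is not a $PV(k-1)$-space exists for $k=2$ and for no $k\ge3$.
2. $PV(2)$-spaces need not be aspherical.
3. Every $PV(k)$-space is realized as a component using only resources of capacity exactly $k$. It need not be the whole execution space of any valid program.
4. Every sphere of positive dimension is a $PV(2)$-space.

### Tools used

We use three facts from [Z1, §§2–4].

- $K(Q)$ is a union of *elementary cubes* $[a,b]$, where $a\in\mathbb Z^n$ and $b-a\in\{0,1\}^n$.
- Splitting each operation into single releases followed by single acquisitions, and deleting empty operations, preserves the homotopy type of $E(Q)$.
- For valid programs, the first and last operations may be placed at $0$ and $\ell_j$ without changing this homotopy type.

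We also use the nerve theorem for open covers [H, Cor. 4G.3] and the following consequence of McCord's theorems [Mc] and Whitehead's theorem.

**(M)** Let $T$ be open in a Euclidean space, and let $f:T\to\Pi$ be a map to a finite poset. If every $f^{-1}(\Pi_{\le c})$ is open and contractible, then $T$ is homotopy equivalent to the order complex of $\Pi$.

## 2. Schedules

Fix positive integers $\ell_1,\dots,\ell_n$. The $k$-th *event* of process $j$ is its step from $k-1$ to $k$. A *schedule* $\tau$ assigns real times $\tau_{j,1}<\dots<\tau_{j,\ell_j}$ to the events of each process. Its state at time $t$ is the elementary cube $\kappa_t(\tau)=[a(t),b(t)]$, where
$$a_j(t)=\#\{k:\tau_{j,k}<t\},\qquad b_j(t)=\#\{k:\tau_{j,k}\le t\}.$$
For a union $K\subset[0,\ell]$ of elementary cubes, let $T(K)$ be the set of schedules with $\kappa_t(\tau)\subset K$ for all $t$. It is open, since a small perturbation only replaces states by their faces.

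**Lemma 1.** $\vec P(K)\simeq T(K)$.

*Proof.* For $x\in[0,\ell]$, define an elementary cube $\kappa(x)$ by replacing each half-integer coordinate $k-\frac12$ with $[k-1,k]$, and rounding the other coordinates to the nearest integer. The set $U=\{x:\kappa(x)\subset K\}$ is open in $[0,\ell]$ and contains $K$. For $\alpha\in\vec P(U)$ put
$$\varepsilon=\varepsilon(\alpha)=\min\big(\tfrac14,\ \tfrac12\operatorname{dist}_\infty(\operatorname{im}\alpha,[0,\ell]\setminus U)\big)>0.$$
This is continuous in $\alpha$.

Let $\varphi_\varepsilon$ equal $k$ on $[k-\frac12+\varepsilon,k+\frac12-\varepsilon]$ for each integer $k$, and be linear in between. Apply it coordinatewise. For $x$ on $\alpha$, move every coordinate within $\varepsilon$ of a half-integer to that half-integer. The resulting point $x'$ lies in $U$, and $\varphi_\varepsilon(x)\in\kappa(x')\subset K$. Hence $\varphi_\varepsilon\circ\alpha\in\vec P(K)$.

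Along the segment from $x$ to $\varphi_\varepsilon(x)$, the cube $\kappa$ is constant. The segment also stays in the smallest elementary cube containing $x$. So the linear homotopy preserves both $\vec P(U)$ and $\vec P(K)$, and these spaces are homotopy equivalent.

Next, replace $\alpha(t)$ by $(1-\eta)\alpha(t)+\eta t\ell$, with $\eta$ running from $0$ to $\varepsilon(\alpha)/\max_j\ell_j$. This shows that $\vec P(U)$ is homotopy equivalent to its subspace of paths with strictly increasing coordinates.

A strictly increasing path has a schedule $\tau_{j,k}=\alpha_j^{-1}(k-\frac12)$, which depends continuously on $\alpha$ and satisfies $\kappa(\alpha(t))=\kappa_t(\tau)$. Thus $\alpha$ lies in $U$ exactly when $\tau\in T(K)$. The map $\alpha\mapsto\tau$ has convex fibres, and piecewise linear interpolation gives a section over the schedules in $T(K)$ with times in $(0,1)$. It is therefore a homotopy equivalence onto that set, which is homeomorphic to $T(K)$. ∎

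A *conflict* consists of a nonempty set $J$ of processes, called its *support*, and event numbers $e_j\le f_j$ for $j\in J$. Its *box* is
$$\{x\in[0,\ell]: e_j-1<x_j<f_j\text{ for all }j\in J\}.$$
The cube $\kappa_t(\tau)$ meets this box exactly when $t\in[\tau_{j,e_j},\tau_{j,f_j}]$ for all $j\in J$. A schedule *respects* the conflict if these intervals have no common point, that is, if
$$\min_{j\in J}\tau_{j,f_j}<\max_{j\in J}\tau_{j,e_j}.\tag{1}$$
For a family $\mathcal C$ of conflicts, let $T(\mathcal C)$ be the set of schedules respecting all of them. It equals $T(K)$, where $K$ is the complement of the union of the boxes.

**Lemma 2.**

(a) If $Q$ is valid, then $E(Q)\simeq T(\mathcal C)$ for some $\mathcal C$.

(b) If all supports in $\mathcal C$ have size at least 2, then $T(\mathcal C)\simeq E(Q)$ for an elementary valid $Q$ with the same number of processes. It has one resource, of capacity $|J|-1$, for each conflict with support $J$.

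*Proof.* (a) Suppose $r$ exceeds its capacity at $x$, and let $J=\{j:a_{r,j}(x_j)>0\}$. For $j\in J$ we have $0<x_j<\ell_j$, and $a_{r,j}\ge a_{r,j}(x_j)$ on $(\lceil x_j\rceil-1,\lfloor x_j\rfloor+1)$. The other $a_{r,j}$ are non-negative. So these intervals define a conflict box that contains $x$ and misses $K(Q)$. Apply Lemma 1.

(b) As in [Z1, §4], let each $j\in J$ acquire the resource at $e_j-1$ and release it at $f_j$. Its capacity is exceeded exactly on the box. Apply Lemma 1 and split the operations. ∎

## 3. From inequalities to programs

In this section and the next, the same symbol denotes an event and its time.

Call an inequality $y<\max(y_1,\dots,y_m)$ *max-type*, and an inequality $\min(y_1,\dots,y_m)<y$ *min-type*. An inequality $y<y'$ has both types. The next lemma develops Raussen's use of coordinatewise maxima to contract path spaces [R1].

**Lemma 3 (elimination).** Let $S$ be the set of points $(b,w)\in\mathbb R^k\times\mathbb R^m$ satisfying an open condition on $b$ and finitely many max-type inequalities among all the coordinates. Then $(b,w)\mapsto b$ is a homotopy equivalence from $S$ onto its image. The same holds with min-type inequalities.

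In particular, a system of inequalities of a single type has empty or contractible solution set.

*Proof.* Write $\vee$ for the coordinatewise maximum. Max-type inequalities are preserved by $\vee$ and by subtracting one number from all coordinates. Hence
$$(b,w),(b,w')\in S,\ \lambda\ge0\quad\Longrightarrow\quad (b,\,w\vee(w'-\lambda))\in S,\tag{2}$$
because this point is $(b,w)\vee(b-\lambda,w'-\lambda)$.

Since $S$ is open, its image is covered by open sets over which there are constant sections $w_i$. Take a locally finite partition of unity $\psi_i$ subordinate to this cover, and put $\phi_i=\psi_i/\max_j\psi_j$. Define
$$\sigma(b)=\bigvee_{i:\,\phi_i(b)>0}\big(w_i+\log\phi_i(b)\big).$$
This is continuous, as one sees by exponentiating each coordinate. By (2) it is a section, since all $\phi_i(b)\le1$ and at least one equals 1.

Let $\Lambda=\|w-\sigma(b)\|_\infty$. Follow $w\vee(\sigma(b)-\lambda)$ as $\lambda$ goes from $\Lambda$ to $0$. Then follow $(w-\lambda)\vee\sigma(b)$ as $\lambda$ goes from $0$ to $\Lambda$. By (2), this is a deformation retraction of $S$ onto the section. The min-type case follows by changing signs. ∎

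A *timing system* $\Sigma$ consists of $n$ processes, each a nonempty finite sequence of events, and finitely many inequalities $\min A<\max B$. Each inequality involves two or three events, all from different processes.

Let $\operatorname{Sol}(\Sigma)$ be the set of schedules satisfying the inequalities. For a set $J$ of processes, $\Sigma_J$ keeps only the processes in $J$ and the inequalities all of whose events belong to them.

**Proposition 4.** Let $\Sigma$ be a timing system with $n\ge2$ processes.

(a) There is an elementary valid $Q$ with $n$ processes and capacities at most 2 such that
$$E(Q)\simeq\coprod_{(J_1,\dots,J_m)}\operatorname{Sol}(\Sigma_{J_1})\times\dots\times\operatorname{Sol}(\Sigma_{J_m}).$$
The union is over all ordered partitions of the set of processes.

(b) If $2\le k<n$, there is an elementary valid $Q$ with $n$ processes and all capacities $k$, such that a union of components of $E(Q)$ is homotopy equivalent to $\operatorname{Sol}(\Sigma)$.

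*Proof.* Let $f_j$ and $l_j$ be the first and last events of process $j$. Add a new first event $o_j$ and a new last event $q_j$, and call $[o_j,q_j]$ the *lifetime* of $j$. Impose the following conflicts, each described by its intervals.

- For each ordered pair $i\ne j$, impose the two conflicts
$$\{[o_i,o_i],[f_j,q_j]\}\quad\text{and}\quad\{[o_i,l_i],[q_j,q_j]\}.\tag{3}$$
- For each inequality $\min A<\max B$, impose the conflict with intervals $[o,a]$ for $a\in A$ and $[b,q]$ for $b\in B$. Here each $o$ or $q$ belongs to the process of the event concerned.

Call a set of processes *synchronized* if all their $o$'s strictly precede all their original events, and these strictly precede all their $q$'s. On synchronized processes, (1) shows that the conflict attached to an inequality is equivalent to that inequality.

(a) If two processes have disjoint lifetimes, every conflict involving both is respected. If their lifetimes meet, the conflicts (3) for $(i,j)$ and $(j,i)$ say exactly that $\{i,j\}$ is synchronized.

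If $\{i,j\}$ and $\{j,h\}$ are synchronized, the lifetimes of $i$ and $h$ both contain $f_j$. So in any schedule respecting (3), having intersecting lifetimes is an equivalence relation. Its classes are synchronized and run one after another.

The schedule space is therefore a disjoint union of open sets indexed by ordered partitions $(J_1,\dots,J_m)$. Let $T_J$ be the space of synchronized schedules of $J$ that satisfy $\Sigma_J$. Translating the blocks independently in time shows that the piece indexed by $(J_1,\dots,J_m)$ is homotopy equivalent to $\prod_iT_{J_i}$. Eliminating the $o$'s and $q$'s by Lemma 3 gives $T_J\simeq\operatorname{Sol}(\Sigma_J)$. All supports have size 2 or 3, so Lemma 2(b) finishes the proof.

(b) Enlarge every support to size $k+1$, using the whole lifetime as the interval of each added process. In the new schedule space, consider the closed subset
$$T_0=\{\max_j o_j\le\min_jq_j\}.$$
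Take a schedule in $T_0$. If $o_i$ is the largest $o$, then (1) for the first enlarged conflict in (3) gives $o_i<f_j$ for all $j\neq i$. If $q_j$ is the smallest $q$, the second gives $l_i<q_j$ for all $i\ne j$. Hence the set of all processes is synchronized. This is an open condition, so $T_0$ is also open.

On fully synchronized schedules, the enlarged conflicts (3) are respected, and the other enlarged conflicts are still equivalent to the inequalities of $\Sigma$. Thus $T_0=T_{\{1,\dots,n\}}\simeq\operatorname{Sol}(\Sigma)$. Apply Lemma 2(b). ∎

## 4. Proof of Theorem A

Take the barycentric subdivision of $L$, and colour each vertex by the dimension of the corresponding simplex. Add isolated vertices so that each colour $0,\dots,d$ occurs at least twice. Call the result $L'$. It is a flag complex in which adjacent vertices have different colours, and $|L'|$ is $|L|$ together with finitely many points.

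Write $v_{i,0},\dots,v_{i,M_i}$ for the vertices of colour $i$, so that $M_i\ge1$. Number the pairs of distinct non-adjacent vertices by $r=1,\dots,R$. Note that $R\geq 1$.

### The timing system

We use the following $4d+7$ processes.

| Process | Events, in order |
|---|---|
| $A_i$, $0\le i\le d$ | $a_{i,1}<\dots<a_{i,M_i}$ |
| $B_i$, $0\le i\le d$ | $b_{i,M_i}<\dots<b_{i,1}$ |
| $S_i$, $0\le i\le d$ | $s_i$ |
| $C_i$, $1\le i\le d$ | $c_i$ |
| $G_h$, $h=1,2,3$ | $g^h_1<\dots<g^h_R$ |
| $Z$ | $g^0_1<g^4_1<g^0_2<g^4_2<\dots<g^0_R<g^4_R$ |

Write $c_0=s_0$, $C_0=S_0$ and $z=g^0_1$.

To the vertex $v=v_{i,k}$ attach the events $a_{i,k}$ and $b_{i,k+1}$, omitting the undefined one when $k=0$ or $k=M_i$. Let $t(v)$ be the largest time of an event attached to $v$. We think of $v$ as *active* when $t(v)<z$. The inequalities will force the active vertices to form a nonempty simplex.

If the $r$-th non-adjacent pair is $\{u,v\}$, list the events attached to $u$ or $v$ as $x^1_r,\dots,x^4_r$, with repetitions if necessary. The inequalities of $\Sigma$ are
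$$\min(a_{i,k},b_{i,k})<s_i\qquad(0\le i\le d,\ 1\le k\le M_i),\tag{I}$$
$$\min(c_{i-1},s_i)<c_i\quad(1\le i\le d),\qquad c_d<z,\tag{II}$$
$$g^h_r<\max(x^h_r,g^{h-1}_r)\qquad(1\le r\le R,\ 1\le h\le4).\tag{III}$$
Each involves at most three events, from different processes.

**Lemma 5.** $\operatorname{Sol}(\Sigma)\simeq|L'|$.

*Proof. Step 1: eliminate the $s_i$ and $c_i$.* They occur only in min-type inequalities, so Lemma 3 applies. We compute the image.

The $a_{i,k}$ increase with $k$, and the $b_{i,k}$ decrease. So (I) holds for colour $i$ exactly when, for some $k\in\{0,\dots,M_i\}$, all of $a_{i,1},\dots,a_{i,k}$ and $b_{i,k+1},\dots,b_{i,M_i}$ are less than $s_i$. This says $\min_kt(v_{i,k})<s_i$.

The inequalities (II) can be solved for $c_1,\dots,c_d$ exactly when $\min_is_i<z$. Elimination therefore replaces (I) and (II) by
$$\min_v t(v)<z.\tag{4}$$

*Step 2: eliminate all $g^h_r$ other than $z$.* They occur only in max-type inequalities, including the orders within processes. We claim that they can be chosen exactly when $z<\max_hx^h_r$ for all $r$, that is, when
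$$z<\max(t(u),t(v))\quad\text{for all distinct non-adjacent }u,v.\tag{5}$$

Indeed, (III) implies $g^4_r<\max(x^1_r,\dots,x^4_r,g^0_r)$. Since $z\le g^0_r<g^4_r$, this gives (5).

Conversely, assume (5) and choose $\delta>0$ with $z+10R\delta<\max_hx^h_r$ for all $r$. Put
$$g^0_r=z+10(r-1)\delta,\qquad g^4_r=g^0_r+\delta,$$
$$g^h_r=\min\big(\max(x^h_r,g^{h-1}_r),\ g^0_r+5\delta\big)-\delta\qquad(h=1,2,3).$$
For $h\le3$, inequality (III) holds and $g^{h-1}_r-\delta\le g^h_r\le g^0_r+4\delta$. So $g^h_r\in[g^0_r-3\delta,g^0_r+4\delta]$, and every process is correctly ordered.

It remains to check (III) for $h=4$. Some $x^h_r$ exceeds $g^0_r+5\delta$. If it is $x^4_r$, we are done. Otherwise $g^h_r=g^0_r+4\delta$ for some $h\in\{1,2,3\}$, so $g^3_r\ge g^0_r+2\delta>g^4_r$. This proves the claim.

*Step 3: take a nerve.* We have shown that $\operatorname{Sol}(\Sigma)$ is homotopy equivalent to the set $V$ of correctly ordered $(a,b,z)$ satisfying (4) and (5). The open sets $V_v=V\cap\{t(v)<z\}$ cover $V$.

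For a nonempty vertex set $\sigma$, the intersection $\bigcap_{v\in\sigma}V_v$ is defined by max-type inequalities alone, since (4) is redundant there. It is thus empty or contractible.

If $\sigma$ is not a simplex, it contains a non-adjacent pair, and the intersection is empty by (5).

If $\sigma$ is a simplex, put $z=0$. For each $v_{i,k}\in\sigma$, make $a_{i,1},\dots,a_{i,k}$ and $b_{i,k+1},\dots,b_{i,M_i}$ negative. Make all other $a$'s and $b$'s positive. This is compatible with the process orders. Then $t(v)<0$ for $v\in\sigma$ and $t(v)>0$ otherwise, so the intersection is nonempty.

The nerve of the cover is therefore $L'$, and $V\simeq|L'|$. ∎

**Lemma 6.** For every proper subset $J$ of the processes, $\operatorname{Sol}(\Sigma_J)$ is empty or contractible.

*Proof.* Arrange the processes other than the $G_h$ in a tree with root $Z$ and edges
$$A_i\to S_i,\quad B_i\to S_i\quad(i\ge0),\qquad S_i\to C_i,\quad C_{i-1}\to C_i\quad(i\ge1),\qquad C_d\to Z.$$
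Each inequality in (I) and (II) has an event of some node on its right, and one event from each child of that node on its left.

Suppose first that $J$ omits a node of this tree. Let $\Gamma$ be the path from that node to the root. Fix the times of all remaining events other than the $s_i$ and $c_i$. Give the remaining $s_i,c_i$ on $\Gamma$ values below all the fixed times, and those off $\Gamma$ values above all the fixed times. In both groups, let the values increase towards the root.

A surviving inequality whose right side is off $\Gamma$ clearly holds. If its right side is on $\Gamma$, it holds because of the child on $\Gamma$. So the surviving inequalities (I) and (II) can always be solved. Eliminating the $s_i,c_i$ leaves only max-type inequalities, and Lemma 3 applies.

Otherwise $J$ contains the whole tree and omits some $G_m$. Given $z$, put $g^0_r=z+10(r-1)$ and
$$g^h_r=g^0_r-h\quad(h<m),\qquad g^h_r=g^0_r+5-h\quad(h>m).$$
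These times are correctly ordered, and $g^h_r<g^{h-1}_r$ in every surviving inequality (III). So eliminating the $g$'s other than $z$ imposes no condition. Only min-type inequalities remain, and Lemma 3 applies again. ∎

Now apply Proposition 4(a). The partition with one block contributes $|L'|$, by Lemma 5. Every other partition contributes an empty or contractible space, by Lemma 6. This proves Theorem A(1).

For A(2), add processes with one unconstrained event each until there are at least $k+1$ processes. This does not change the homotopy type of $\operatorname{Sol}(\Sigma)$. Apply Proposition 4(b). ∎

## 5. Proof of Theorem B

Theorem B is analogous to the vanishing of $p$-th powers for loop spaces and homotopy fibres at large primes, due to Anick [A] and Menichi [Me]. We do not use their results. We represent every cohomology class by a special cocycle and compute its powers with polynomial forms in characteristic $p$.

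All coefficients in this section are in $\mathbb F_p$. Let $K=K(Q)$, and assume that $E(Q)$ is nonempty.

### 5.1 A cubical model

A *cube chain* from $a$ to $b$ is a sequence of distinct vertices $a=v_0\le\dots\le v_m=b$ such that each $[v_{i-1},v_i]$ is an elementary cube in $K$. We identify it with its set of vertices.

The space $\vec P(K)$ is homotopy equivalent to the order complex of the cube chains from $0$ to $\ell$, ordered by reverse inclusion. This is due to Ziemiański [Z2], and it also follows from Lemma 1 and (M). To see this, send $\tau\in T(K)$ to the cube chain $\{a(t):t\in\mathbb R\}$. This chain contains a given cube chain $\mu$ exactly when, for each $v\in\mu$, the events $(j,k)$ with $k\le v_j$ strictly precede all other events. These conditions define a nonempty open convex subset of $T(K)$.

Let $\mathcal V$ be the vertex set of $K$, with a linear order extending the coordinatewise order. For cube chains $\mu\subset\lambda$ from $a$ to $b$, define the cell
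$$(\mu,\lambda)=\{t\in[0,1]^{\mathcal V}: t_v=1\text{ for }v\in\mu,\ t_v=0\text{ for }v\notin\lambda\}.$$
These cells form a cubical subcomplex $W(a,b)$ of $[0,1]^{\mathcal V}$. Every set between $\mu$ and $\lambda$ is a cube chain, so the standard triangulation of $W(a,b)$ is the order complex of cube chains. Thus
$$E(Q)\simeq W:=W(0,\ell).$$

Concatenation gives cubical embeddings $W(a,b)\times W(b,c)\to W(a,c)$. On the cellular chain complexes $C(a,b)=C_*(W(a,b))$, these induce an associative product satisfying the Leibniz rule. Cutting at the elements of $\mu$ factors each cell uniquely into *indecomposable* cells, those with $|\mu|=2$.

The complex $W$ is covered by the subcomplexes
$$W_\mu=W_1\times\dots\times W_m,\qquad W_i=W(v_{i-1},v_i),$$
where $\mu=(v_0,\dots,v_m)$ runs over the cube chains from $0$ to $\ell$. Each $W_i$ is connected, since every maximal cell contains the vertex given by the chain $\{v_{i-1},v_i\}$. Also $\dim W_i\le n-1$, since a chain in an elementary cube has at most $n-1$ inner vertices.

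### 5.2 Cocycles closed in each factor

**Lemma 7.** Every class in $H^*(W)$ has a representative $\xi$ whose restriction to each $W_\mu$ lies in $Z^*(W_1)\otimes\dots\otimes Z^*(W_m)$. Here $Z^*$ denotes cellular cocycles.

*Proof.* We construct subcomplexes $N_b\subset C(0,b)$ such that:

1. $N_b$ has zero homology;
2. $N_b$ contains all boundaries of $C(0,b)$;
3. $N_a\cdot C(a,b)\subset N_b$.

Start with $N_0=0$ and proceed along the order of $\mathcal V$. For $b\ne0$, unique factorization gives
$$C(0,b)=\bigoplus_g C(0,s(g))\cdot g,$$
where $g$ runs over the indecomposable cells ending at $b$, and $s(g)$ is the starting vertex of $g$. Put
$$N'=\bigoplus_gN_{s(g)}\cdot g.$$
By property 3 for earlier vertices, $N'$ contains $N_a\cdot C(a,b)$ for all $a\neq b$. The Leibniz rule then shows that $N'$ is a subcomplex.

Filter $N'$ by $\dim g$. In $\partial(ug)=\partial u\cdot g\pm u\cdot\partial g$, the second term has lower filtration. So the associated graded complex is a sum of shifts of the $N_{s(g)}$, and $N'$ has zero homology.

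Over a field, $C(0,b)/N'$ is the direct sum of a complex with zero differential and a complex with zero homology. Let $N_b$ be the preimage of the latter. It has properties 1–3.

For $u\in C(0,a)$ and $v\in C(a,b)$, properties 2 and 3 give
$$u\cdot\partial v=\pm\big(\partial(uv)-\partial u\cdot v\big)\in N_b.$$
Hence $N_\ell$ contains every product $u\cdot\partial v\cdot w$ with $w\in C(b,\ell)$.

By property 1, every cohomology class has a representative $\xi$ vanishing on $N_\ell$. On $C_*(W_\mu)=\bigotimes_iC_*(W_i)$, it kills every tensor in which some factor is a boundary. It is therefore a functional on $\bigotimes_i\big(C_*(W_i)/\partial C_*(W_i)\big)$, whose dual is $\bigotimes_iZ^*(W_i)$. ∎

### 5.3 Polynomial forms modulo $p$

We use cubical forms of bounded weight, following Cenkl and Porter [CP], and prove the property we need.

Let $\Omega=\mathbb F_p[t]\otimes\Lambda(dt)$. Let $\Omega_w$ be spanned by $1$ and by $t^i$ and $t^{i-1}dt$ for $1\le i\le w$. A *form* on $W$ is a family of elements of $\Omega^{\otimes m}$, one for each $m$-cell, compatible with restriction to faces. Forms make up a graded commutative differential algebra. Let $\Omega_w(W)$ be the subcomplex of forms that lie in $\Omega_w^{\otimes m}$ on each cell. Then $\Omega_a(W)\Omega_b(W)\subset\Omega_{a+b}(W)$.

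For $w<p$, evaluation at the endpoints and the rule $\int t^{i-1}dt=1/i$ define a cochain map $I:\Omega_w\to C^*([0,1])$. Its tensor powers give
$$I:\Omega_w(W)\to C^*(W).$$
For $w=1$ this is an isomorphism of complexes, since it is one on the interval.

**Lemma 8.** If $\omega\in\Omega_a(W)$ and $\eta\in\Omega_b(W)$ are closed and $a+b<p$, then $[I(\omega\eta)]=[I\omega]\smile[I\eta]$.

*Proof.* On the interval, consider the cochain maps $F,G:\Omega_a\otimes\Omega_b\to C^*([0,1])$ given by
$$F(\alpha\otimes\beta)=I(\alpha\beta),\qquad G(\alpha\otimes\beta)=I\alpha\smile I\beta.$$
For 1-forms $\alpha,\beta$, put $h(\alpha\otimes\beta)=I(\Phi\beta)$, where $\Phi\in\Omega_a$ is the primitive of $\alpha$ with $\Phi(0)=0$. Put $h=0$ in the other degrees.

The maps $F$ and $G$ agree in degrees 0 and 2. In degree 1, identify a 1-cochain with its value on the interval. For functions $f,g$ we have
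$$(F-G)(f\otimes\beta)=\int(f-f(0))\beta=h(df\otimes\beta),$$
$$(F-G)(\alpha\otimes g)=\int\alpha\,(g-g(1))=-h(\alpha\otimes dg),$$
the second by integration by parts. Thus $F-G=dh+hd$.

The cup product on a cube is the tensor power of the cup product on the interval. So on an $m$-cell, with the usual Koszul signs, the two products are $F^{\otimes m}$ and $G^{\otimes m}$. They are homotopic through
$$\sum_{i=1}^m F^{\otimes(i-1)}\otimes h\otimes G^{\otimes(m-i)}.$$
At an endpoint of the interval, $h$ restricts to zero, while $F$ and $G$ both restrict to the product of evaluations. These homotopies therefore commute with restriction to faces, and they assemble to a homotopy on $W$. ∎

### 5.4 Conclusion

Let $x\in H^q(W)$ with $q>0$. Choose a representative $\xi$ as in Lemma 7, and let $\omega\in\Omega_1(W)$ be the closed form with $I\omega=\xi$. We claim that
$$\omega^j\in\Omega_{n-1}(W)\qquad\text{for every }j\ge1.\tag{6}$$

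On $W_\mu$, the form $\omega$ is a sum of tensors of homogeneous closed forms in the $\Omega_1(W_i)$. So $\omega^j$ is a sum of tensors whose $i$-th factor is a product of $j$ such forms. Those of degree zero are constants, because $W_i$ is connected. In a nonzero product, at most $n-1$ have positive degree, because $\dim W_i\le n-1$. This proves (6).

Since $(n-1)+1<p$, Lemma 8 and induction give $[I(\omega^j)]=x^j$ for all $j$.

Finally, $\omega^p=0$. If $q$ is odd, already $\omega^2=0$. If $q$ is even, then on each cell $\omega$ is a sum of commuting monomials of square zero, so its $p$-th power vanishes in characteristic $p$. Hence $x^p=0$. ∎

## 6. Proof of Theorem C

The implication (2)⇒(1) is trivial.

### (1)⇒(3)

Finiteness follows from §5.1. By Lemma 2(a), $X\simeq T(\mathcal C)$ for some $\mathcal C$. If there are no conflicts, this space is convex.

Otherwise choose a conflict $(J,e,f)$ whose support has the least size $k$. No schedule respects a conflict with support of size 1, so $k\ge2$. By (1), the numbers $\tau_{j,e_j}$, $j\in J$, are never all equal. They define a map
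$$\pi:T(\mathcal C)\to\mathbb R^J\setminus\text{diagonal}\simeq S^{k-2}.$$

The target deformation retracts onto $S=\{u:\min u=0,\ \max u=1\}$. For $u\in S$, schedule the $i$-th event of $j\in J$ at time $u_j+\delta(i-e_j)$. Here $\delta>0$ is fixed and so small that all these times are within $\frac13$ of $u_j$. Run the other processes in fixed disjoint intervals after time 2.

Among any $k$ processes, two now run in disjoint intervals. Every support has size at least $k$, so all conflicts are respected. We obtain a continuous map $S\to T(\mathcal C)$ whose composite with $\pi$ is the inclusion. Thus $X$ dominates $S^{k-2}$.

### (3)⇒(2)

We first show that one extra process turns a state space into an execution space.

**Lemma 9.** Let $Y\subset[0,\ell]$ be the complement of a union of conflict boxes, with supports of size 1 allowed. Then $Y\simeq E(Q)$ for an elementary valid $Q$.

*Proof.* Add a process with a single event $z$, and add the interval $[z,z]$ to every conflict. All supports now have size at least 2. The new schedule space is
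$$T^+=\{(\tau,z):\kappa_z(\tau)\subset Y\}.$$
Map it to the face poset of $Y$ by $(\tau,z)\mapsto\kappa_z(\tau)$.

For a cube $[a,b]\subset Y$, the condition $\kappa_z(\tau)\subset[a,b]$ says that $\tau_{j,k}<z$ for $k\le a_j$ and $\tau_{j,k}>z$ for $k>b_j$. This defines a nonempty open convex set. Hence $T^+\simeq Y$ by (M), and Lemma 2(b) applies. ∎

A contractible $X$ is realized by one process that acquires and releases one resource. So suppose that $X$ dominates $S^m$. We construct a complex $Y\simeq X$ to which Lemma 9 applies.

*Step 1: a cubical pair.* Using a simplicial mapping cylinder, we may assume that $(X,A)$ is a finite simplicial pair with a map
$$r:X\to\partial[-1,1]^{m+1}$$
whose restriction to $A$ is a homotopy equivalence.

In barycentric coordinates, $x\mapsto x/\|x\|_\infty$ identifies $(X,A)$ with a pair of cubical subcomplexes of some $[0,1]^N$. Dilate by a large integer. By uniform continuity, we may then assume that no coordinate $r_i$ takes both values $1$ and $-1$ on one elementary cube.

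*Step 2: make $r$ a coordinate projection.* For an elementary cube $c\subset X$, put
$$\rho(c)=\{u\in[-1,1]^{m+1}: u_i=\epsilon\text{ whenever }\epsilon\in\{\pm1\}\cap r_i(c)\}.$$
This is a nonempty proper face of $[-1,1]^{m+1}$, and $\rho(c)\subset\rho(c')$ when $c'\subset c$. Let
$$\hat X=\bigcup_{c\subset X}\rho(c)\times c,\qquad \hat A=\bigcup_{c\subset A}\rho(c)\times c.$$
Attaching a cube $c$ along $\partial c$ corresponds to attaching $\rho(c)\times c$ along $\rho(c)\times\partial c$. By induction and the gluing lemma for homotopy equivalences, the projections $\hat X\to X$ and $\hat A\to A$ are homotopy equivalences.

For $(u,x)\in\hat X$ there is an $i$ with $u_i=r_i(x)=\pm1$. So the segment from $u$ to $r(x)$ avoids $0$. It follows that
$$\hat A\to\mathbb R^{m+1}\setminus\{0\},\qquad (u,x)\mapsto u,\tag{7}$$
is a homotopy equivalence.

*Step 3: attach the boundary of a large cube.* Take an integer $M$ so large that $\hat X\times\{0\}$ lies in the interior of
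$$D=[-M,M]^{m+1}\times[-M,M]^{N+1}.$$
Write the points of $D$ as $(u,w)$, and put
$$H=\{(u,w)\in D:\|u\|_\infty<1\},\qquad O=\partial D\setminus H,$$
$$X'=(\hat X\times\{0\})\cup(\hat A\times[0,M]),\qquad Y=O\cup X'.$$

The projection $O\to\mathbb R^{m+1}\setminus\{0\}$ is a homotopy equivalence: first push $u$ radially to $\|u\|_\infty=M$, then contract $w$. Together with (7), this shows that the inclusion of $O\cap X'=\hat A\times\{M\}$ in $O$ is a homotopy equivalence. So $O$ deformation retracts onto $O\cap X'$, and
$$Y\simeq X'\simeq\hat X\simeq X.$$

Finally, $Y$ is a union of elementary cubes, and it misses $H$. Its complement in $D$ is the union of $H$ and the boxes
$$\prod_j\big(\lceil y_j\rceil-1,\ \lfloor y_j\rfloor+1\big),\qquad y\in\operatorname{int}D\setminus Y.$$
After translating $D$ so that its lowest vertex is $0$, these are all conflict boxes. The box $H$ has support of size $m+1$, and the others have full support. Lemma 9 completes the proof. ∎
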